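\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Huno}{{\mathcal H}^1}
\newcommand{\F}{{\mathcal F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Curl}{\operatorname{Curl}}
\newcommand{\res}{\mathbin{\llcorner}}

\begin{document}

\title{Sharp opening-crack conditions\\ for atomistic systems\\ with a positive-determinant constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study Lennard-Jones interactions between nearest neighbours of a triangular lattice, when every triangle must keep its orientation. At the surface scaling Braides and Gelli bounded the limit energy from below by an anisotropic Griffith energy, and conjectured that equality forces each crack to open with respect to both of its microscopic facets. We prove this conjecture for all piecewise rigid deformations, in a quantitative form: the excess energy controls the square of the violation, and the exponent is optimal. Where the macroscopic opening condition fails we show that the energy at least doubles, and this factor is optimal too. For polygonal cracks without pure sliding we then characterize the deformations that attain the Griffith energy, by the facet conditions together with a topological condition at the junctions, whose multiplicity is arbitrary. As a consequence, the limit energy is not the integral of a surface density.
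\end{abstract}

\section*{Introduction}
A basic atomistic model of a brittle crystal assigns to a deformation $u$ of the triangular lattice of spacing $\e$ the energy
$$
E_\e(u)=\sum_{|p-p'|=\e}\e\,J\Bigl(\frac{|u(p)-u(p')|}{\e}\Bigr),
$$
where $J$ is a potential of Lennard-Jones type with minimum value $J(1)=0$. Since nearest-neighbour interactions do not penalize folding, one may follow Friesecke and Theil \cite{FT} and require that $\det\nabla u>0$ on each lattice triangle. This requirement also acts on the very elongated triangles that bridge a crack, and so it affects the fracture energy.

Its effect as $\e\to0$ was analyzed by Braides and Gelli \cite{BG} (see also the journal articles \cite{BG1,BG2}; our numbering refers to \cite{BG}). Limits of sequences with bounded energy are piecewise rigid, and their energy is at least
$$
\F(u)=\int_{S_u}\varphi(\nu)\,d\Huno ,
$$
where $\varphi$ is a hexagonal norm. A crack with normal $\nu$ is realized on the lattice by a staircase with two facet normals $\nu_1,\nu_2$. Let $u^\pm$ and $R^\pm$ be the traces of $u$ and $\nabla u$. In Section 4 of \cite{BG} the value $\F(u)$ is shown to be attained for polygonal cracks meeting at positively oriented triple points, under a strict form of the {\em facet conditions}
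\begin{equation}\label{facet0}
\langle u^+-u^-,R^\pm\nu_i\rangle\ge0,\qquad i=1,2 .
\end{equation}
Conversely, Proposition 6.1 of \cite{BG} shows that a minimal energy density implies the weaker {\em macroscopic condition}
\begin{equation}\label{macro0}
\langle u^+-u^-,R^\pm\nu\rangle\ge0 .
\end{equation}
The necessity of \eqref{facet0} is conjectured in Remark 6.2 of that paper, and to our knowledge it has remained open. We prove the following results.

\smallskip
$\bullet$ ({\em the conjecture, with a rate}) For every piecewise rigid $u$ the energy density exceeds $\varphi(\nu)$ by at least a multiple of the squared violation of \eqref{facet0} (Theorem \ref{main1}). The exponent $2$ is optimal.

$\bullet$ ({\em doubling}) Where \eqref{macro0} fails the energy density is at least $2\varphi(\nu)$ (Theorem \ref{main2}). The factor $2$ is optimal.

$\bullet$ ({\em characterization}) A polygonal deformation without purely sliding cracks has limit energy $\F(u)$ if and only if \eqref{facet0} holds and, at each junction, the polygon formed by the traces of $u$ is a limit of boundaries of positively oriented triangulated discs (Theorem \ref{main3}). The inequalities need not be strict, and the junctions may have any multiplicity and be degenerate.

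$\bullet$ ({\em non-locality}) The limit is not the integral of a density depending on $u^+-u^-$, $R^\pm$ and $\nu$, and it is infinite at some $u$ with $\F(u)<+\infty$ (Section \ref{secnonloc}). This confirms what the constructions in Section 5 of \cite{BG} suggest.

\smallskip
The difficulty in the conjecture is that \eqref{facet0} concerns the directions of individual bonds on the lips of the crack, while weak convergence only detects their average, which gives \eqref{macro0}. We show that an almost minimal crack is mostly a Lipschitz graph. We then carry the rotations $R^\pm$ from the bulk down to the atomic scale with the rigidity estimate for incompatible fields of M\"uller, Scardia and Zeppieri \cite{MSZ}, which extends that of Friesecke, James and M\"uller \cite{FJM}.

In the upper bound we develop two devices illustrated by examples in \cite{BG}: surface relaxation, and the detachment of some material near a junction. The junctions are then filled by a two-scale version of the vertex-splitting proof of the F\'ary--Wagner theorem (see Wood \cite{W}). Our junction condition is a piecewise-affine relative of the notion of interior boundary studied by Titus \cite{T}.

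For small displacements of the triangular lattice we refer to Friedrich and Schmidt \cite{FS}. In a continuum model, Almi, Davoli and Friedrich \cite{ADF} derive the linearized form of \eqref{macro0} from non-interpenetration and convergence of the energies.

\section{Notation and preliminary results}
We denote by $v^\perp$ the counterclockwise rotation of $v\in\R^2$ by $\pi/2$, so that $\det(v,w)=\langle v^\perp,w\rangle$. We write $t_+$ and $t_-$ for the positive and negative parts of $t\in\R$. For $SBV$ functions, their compactness theorem and Caccioppoli partitions we refer to \cite{AFP}, Ch.~4.

A bounded $u\in SBV(\Omega,\R^2)$ is {\em piecewise rigid} if $u(x)=R_hx+q_h$, with $R_h\in SO(2)$, on the elements of a Caccioppoli partition. At $\Huno$-almost every point of $S_u$ exactly two elements meet, each with density $1/2$. We denote their rotations by $R^\pm$, with $\nu$ pointing to the $+$ side, and set
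$$
[u]=u^+-u^-,\qquad \zeta=\frac{[u]}{|[u]|}.
$$

\begin{theorem}[\cite{MSZ}]\label{msz}
There is a constant $C$ with the following property. If $B\subset\R^2$ is a disc and $\beta\in L^2(B,\R^{2\times2})$ is such that $\Curl\beta$ is a finite measure, then for some $R\in SO(2)$
$$
\|\beta-R\|_{L^2(B)}\le C\bigl(\|\dist(\beta,SO(2))\|_{L^2(B)}+|\Curl\beta|(B)\bigr).
$$
\end{theorem}
The constant is independent of the radius by scaling.

A {\em triangulated disc} is an oriented finite simplicial complex homeomorphic to a closed disc. A continuous map from it to $\R^2$ is {\em positive} if it is affine, non-degenerate and orientation preserving on every triangle. A positive map is a local homeomorphism at interior points other than vertices. It need not be injective.

\begin{lemma}\label{degree}
Let $\Phi$ be positive and let $\gamma$ be a simple closed counterclockwise polygon in its domain. Then all winding numbers of $\Phi\circ\gamma$ are non-negative, and $\Phi$ maps the region enclosed by $\gamma$ into the convex hull of $\Phi(\gamma)$.
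\end{lemma}
\begin{proof}
If $z$ is neither on $\Phi(\gamma)$ nor on the image of an edge, the winding number about $z$ is the number of preimages of $z$ enclosed by $\gamma$. Such points are dense both in the plane and in the image of the enclosed region. Finally, the winding number vanishes outside the convex hull.
\end{proof}

Let $v$ be an interior vertex of a triangulated disc and let $a\ne b$ be two of its neighbours. To {\em split} $v$ is to replace it by two vertices $v_1,v_2$ as follows. The triangles met turning counterclockwise around $v$ from $a$ to $b$ go to $v_1$, the others go to $v_2$, and the triangles $(v_2,a,v_1)$ and $(v_2,v_1,b)$ are added. The inverse operation is the contraction of an edge whose ends are interior and have exactly two common neighbours. The next lemma is a variant of a classical argument (see \cite{W}).

\begin{lemma}\label{minor}
Let $G,G'$ be triangulated discs with the same oriented boundary cycle. Let the vertices of $G'$ be partitioned into non-empty connected sets $V_w$, indexed by the vertices of $G$. Assume that $V_w=\{w\}$ for every boundary vertex $w$, and that $V_w$ and $V_{w'}$ are joined by an edge whenever $w$ and $w'$ are. Then $G'$ is obtained from $G$ by finitely many splittings.
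\end{lemma}
\begin{proof}
Joining the boundary to one extra vertex gives a triangulation of the sphere. Its graph is $3$-connected and, by Whitney's theorem, determines its faces (\cite{D}, Ch.~4). If all the sets are singletons, then $G$ and $G'$ have the same edges by Euler's formula, and hence $G=G'$.

Otherwise some set $V$ contains an edge $vv'$. If $v$ and $v'$ have only two common neighbours, we contract this edge and conclude by induction. If not, some $3$-cycle $vv'c$ encloses a vertex. At most two of the sets meet this cycle, so by $3$-connectivity for $G$ no set is entirely enclosed by it. We may therefore reassign all enclosed vertices to $V$, and the hypotheses still hold. Within $vv'c$ take an innermost $3$-cycle that passes through $v$ and encloses a vertex. It encloses a neighbour $x$ of $v$, and by minimality every $3$-cycle containing $vx$ is a face. We contract the edge $vx$, which lies in $V$, and conclude by induction.
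\end{proof}

\section{Setting of the problem}
Let $\Omega\subset\R^2$ be bounded and open. Let $\eta^1=(1,0)$, $\eta^2=(1/2,\sqrt3/2)$, $\eta^3=\eta^1-\eta^2$ and $L_\e=\e(\Z\eta^1+\Z\eta^2)$. A {\em bond} is a segment of length $\e$ joining two nodes of $L_\e$.

The hypotheses on $J$ are those of \cite{BG}. The function $J:(0,+\infty)\to[0,+\infty)$ is continuous, $J(1)=0$, $J(0+)=+\infty$, $J(+\infty)=J_\infty\in(0,+\infty)$, and on each bounded interval $J(z)\ge c(z-1)^2$ for some $c>0$. Hence
$$
J(z)\ge c\min\{(z-1)^2,1\},\qquad J_s:=\inf_{z>s}J(z)\to J_\infty\quad\hbox{as }s\to+\infty .
$$
A function $u:L_\e\cap\Omega\to\R^2$ is identified with its piecewise-affine interpolation. If $\det\nabla u>0$ on all lattice triangles contained in $\Omega$ we set
$$
E_\e(u)=\sum_{{\rm bonds}\ [p,p']\subset\Omega}\e\,J\Bigl(\frac{|u(p)-u(p')|}{\e}\Bigr),
$$
and otherwise $E_\e(u)=+\infty$. A bond is {\em $s$-long} if $|u(p)-u(p')|>s\e$.

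By $u_\e\to u$ we mean convergence in $L^1$ with a uniform bound in $L^\infty$. We denote by $E'$ and $E''$ the corresponding lower and upper $\Gamma$-limits. The measure $\mu_\e$ places each term of $E_\e(u_\e)$ at the midpoint of its bond, and $\mu_\e^k$ is the part of $\mu_\e$ due to bonds parallel to $\eta^k$.

The {\em coordinate normals} are the elements of $D=\{\pm(\eta^k)^\perp:k=1,2,3\}$. Every unit vector can be written as
\begin{equation}\label{decomp}
\nu=\lambda_1\nu_1+\lambda_2\nu_2,\qquad\lambda_1,\lambda_2\ge0,
\end{equation}
where $\nu_1,\nu_2\in D$ form an angle $\pi/3$. The density of $\F$ is
$$
\varphi(\nu)=\frac{2J_\infty}{\sqrt3}\sum_{k=1}^3|\langle\nu,\eta^k\rangle|=2J_\infty(\lambda_1+\lambda_2).
$$
The facet conditions, written so as to include the case $\nu\in D$, are
\begin{equation}\label{facet}
\lambda_i\langle[u],R^\pm\nu_i\rangle\ge0,\qquad i=1,2 .
\end{equation}

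The following statement is Proposition 3.1 of \cite{BG}, which relies on \cite{CGP}, together with the estimate obtained for each lattice direction in the proof of Proposition 3.5 there.

\begin{theorem}[\cite{BG}]\label{bg}
If $u_\e\to u$ and $\sup_\e E_\e(u_\e)<+\infty$, then $u$ is piecewise rigid. For every open $A\subset\Omega$ and $k=1,2,3$,
\begin{equation}\label{dir}
\liminf_{\e\to0}\mu^k_\e(A)\ge\frac{2J_\infty}{\sqrt3}\int_{S_u\cap A}|\langle\nu,\eta^k\rangle|\,d\Huno .
\end{equation}
In particular $E'\ge\F$.
\end{theorem}

We call a triangle {\em broken} if it has a $2$-long side. We set $\beta_\e=Id$ on broken triangles and $\beta_\e=\nabla u_\e$ on the others, so that $\beta_\e$ is uniformly bounded. Let $e(T)$ be the sum of the values of $J$ on the sides of $T$.

\begin{lemma}\label{beta}
Under the assumptions of Theorem {\rm\ref{bg}} the following hold.

{\rm(i)} $\dist^2(\beta_\e,SO(2))\le C\min\{e(T),1\}$ on each triangle $T$, and $e(T)\ge c$ if $T$ is broken.

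{\rm(ii)} $|\Curl\beta_\e|$ is bounded by $C\Huno$ restricted to the sides of the broken triangles.

{\rm(iii)} $\beta_\e\to\nabla u$ in $L^2_{\rm loc}(\Omega)$.
\end{lemma}
\begin{proof}
If $\det A>0$ and $|A\eta^k|\le2$ for all $k$, then
$$
\dist(A,SO(2))\le|A^TA-Id|\le C\sum_k\bigl||A\eta^k|-1\bigr| .
$$
This gives (i), and (ii) follows from the continuity of $u_\e$. Let $v_\e$ be the identity on broken triangles and $u_\e$ elsewhere. There are $O(1/\e)$ broken triangles, so $SBV$ compactness gives $\beta_\e=\nabla v_\e\rightharpoonup\nabla u$ in $L^2_{\rm loc}$. By (i) we have $|\beta_\e|\to\sqrt2=|\nabla u|$ in $L^2_{\rm loc}$, so the convergence is strong.
\end{proof}

\section{Two optimal lower bounds}
In this section $u_\e\to u$ with bounded energy along a sequence $\e\to0$, and $\mu_\e$ converges weakly$^*$ to $\mu$. We estimate the energy density
$$
\theta=\frac{d\mu}{d\Huno\res S_u},
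$$
which satisfies $\theta\ge\varphi(\nu)$ by \eqref{dir}, by the blow-up method of Fonseca and M\"uller \cite{FM}.

At $\Huno$-almost every $x_0\in S_u$ the partition blows up to two half-planes separated by $\Pi=\{y:\langle y,\nu\rangle=0\}$, and $\rho^{-1}\mu(x_0+\rho\,\cdot)$ tends to $\theta(x_0)\Huno\res\Pi$. We fix such a point and omit it from the notation. Let $\widetilde u=u^\pm$ and $\widetilde R=R^\pm$ on the two half-planes. We use lattice units:
$$
U(y)=u_\e(x_0+\e y),\qquad\beta(y)=\beta_\e(x_0+\e y),
$$
and $e(A)$ is the sum of the values of $J$ on the rescaled bonds contained in $A$. By a diagonal argument we find $\rho\to0$ and $\e\to0$, with $N=\rho/\e\to+\infty$, such that
\begin{align}
&\int_{NQ}\bigl(|U-\widetilde u|+|\beta-\widetilde R|^2\bigr)\,dy=o(N^2),\label{B1}\\
&e(NQ)=\theta N\Huno(Q\cap\Pi)+o(N)\label{B2}
\end{align}
for every parallelogram $Q$ with no side on $\Pi$. Since $U$ is bounded and piecewise affine, the sum of $|U-\widetilde u|$ over the nodes of $NQ$ is $o(N^2)$ as well.

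\subsection{Necessity of the facet conditions}

\begin{theorem}\label{main1}
There is $c>0$, depending only on $J$, such that $\Huno$-almost everywhere on $S_u$
\begin{equation}\label{quant}
\theta\ \ge\ \varphi(\nu)+c\,\Delta,\qquad\hbox{where }\ \Delta=\sum_\pm\sum_{i=1,2}\lambda_i\,\langle\zeta,R^\pm\nu_i\rangle_-^2 .
\end{equation}
In particular, \eqref{facet} holds at almost every point where $\theta\le\varphi(\nu)$, and every piecewise rigid $u$ satisfies
$$
E'(u)\ge\F(u)+c\int_{S_u}\Delta\,d\Huno .
$$
\end{theorem}

\begin{proof}
After rotating the reference configuration by a multiple of $\pi/3$ we may assume that
\begin{equation}\label{frame}
\tau_1:=\nu_1^\perp=\Bigl(-\frac12,\frac{\sqrt3}2\Bigr),\qquad
\tau_2:=\nu_2^\perp=\Bigl(\frac12,\frac{\sqrt3}2\Bigr).
\end{equation}
Let $Q=(-4,4)\times(-1,1)$. We call {\em rows} the horizontal lattice lines in $NQ$, and we label them by consecutive integers. Their number is $n=4N/\sqrt3+O(1)$. Up to a bounded error, the segment $\Pi\cap NQ$ is a translate of $n(\lambda_1\tau_1+\lambda_2\tau_2)/(\lambda_1+\lambda_2)$. It therefore has length $n/(\lambda_1+\lambda_2)+O(1)$, and it crosses $n+O(1)$ slanted lattice lines in all.

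Fix $\kappa>\theta/\varphi(\nu)-1\ge0$ and set $X=\kappa n$. By \eqref{B2}, eventually
\begin{equation}\label{budget}
e(NQ)\le2J_\infty(n+X).
\end{equation}
Terms $o(N)$ can be absorbed in $X$, and the constants $C$ below depend only on $J$. It suffices to prove that
\begin{equation}\label{goal}
\lambda_i\langle\zeta,R^\pm\nu_i\rangle_-^2\le C\kappa .
\end{equation}
The left-hand side is bounded, so we may assume that $\kappa$ is small.

\smallskip
{\em Step 1: most rows break exactly once.} In this proof {\em long} means $\rho^{-1/2}$-long. A long bond has energy at least $J_\infty-o(1)$, so there are at most $2n+CX$ of them in $NQ$. On a lattice segment in $NQ$ without long bonds the oscillation of $U$ is at most $CN\e\rho^{-1/2}=o(1)$.

By \eqref{B1}, all but $o(N)$ of the lattice lines crossing $\Pi\cap NQ$ contain a node of $NQ$ where $U=u^-+o(1)$ and one where $U=u^++o(1)$. Each of these lines contains a long bond. So there are at least $n-o(N)$ horizontal and $n-o(N)$ slanted long bonds, and consequently at most $n+CX$ of each kind.

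Choose $\delta\to0$ so slowly that the mean of $|U-\widetilde u|$ over the nodes of a row is at most $\delta$ for all but $o(N)$ rows. We call a row {\em simple} if it has this property and contains exactly one long bond. All but $CX$ rows are simple. If row $j$ is simple, let $h(j)$ be the abscissa of the midpoint of its long bond. Uniformly in $j$, this midpoint is at distance $o(N)$ from $\Pi$, and
\begin{equation}\label{phases}
U=u^-+o(1)\hbox{ at the nodes on its left},\qquad U=u^++o(1)\hbox{ at those on its right}.
\end{equation}

{\em Step 2: the crack is mostly a Lipschitz graph.} Let $j<j'$ be simple rows with no simple row between them. Set $\ell=j'-j$ and $b=h(j')-h(j)$. The node of row $j$ with abscissa $y$ is joined by slanted lattice segments to the nodes of row $j'$ with abscissae $y\pm\ell/2$. If $y$ lies between $h(j)$ and $h(j')\mp\ell/2$, the corresponding segment is contained in $NQ$, and by \eqref{phases} it contains a long bond. So the number of slanted long bonds between the two rows is at least
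$$
|b-\ell/2|+|b+\ell/2|=\ell+(2|b|-\ell)_+ .
$$
Summing over all such pairs, and using $\sum\ell\ge n-CX$, we get $\sum(2|b|-\ell)_+\le CX$.

For each pair, place the mass $(2|b|-\ell)_+$ at the point $j+1/2$. Discard every simple row whose label belongs to a closed interval with integer endpoints and mass larger than its length. The union of these intervals is covered by a subfamily with overlap at most two, so at most $CX$ rows are discarded. We call the remaining simple rows {\em regular}. Any two of them satisfy
$$
|h(j)-h(j')|\le|j-j'| .
$$
Join the midpoints of the long bonds of successive regular rows by segments, and continue parallel to $\Pi$ at both ends. This gives a graph $y_1=g(y_2)$ with Lipschitz constant at most $2/\sqrt3$, at distance $o(N)$ from $\Pi$.

If rows $j$ and $j+1$ are both regular, then $h(j+1)-h(j)=\pm1/2$, because this difference belongs to $\Z+1/2$. Their long bonds are then opposite sides of a {\em rhombus} made of two lattice triangles, whose common side is long by \eqref{phases}. The other two sides, the {\em lips}, are parallel to some $\tau_i$, and we say that the rhombus has {\em type} $i$. All but $CX$ of the strips between consecutive rows contain a rhombus.

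We call a rhombus {\em central} if it lies in $\{|y_2|<N/2\}$. Let $n_i$ be the number of central rhombi of type $i$. Counting the strips and computing the increment of $g$ gives
$$
n_1+n_2=\frac n2+O(X),\qquad n_2-n_1=\frac{\lambda_2-\lambda_1}{\lambda_1+\lambda_2}\,\frac n2+O(X).
$$
Since $\lambda_1+\lambda_2\le2/\sqrt3$, we obtain
\begin{equation}\label{types}
n_i\ge\lambda_in/3-CX .
\end{equation}

Let $W$ be the union of all the closed rhombi. It contains at least $2n-CX$ long bonds, so by \eqref{budget} the other bonds in $NQ$ have total energy at most $CX$. Moreover, at most $CX$ triangles not contained in $W$ have one of these long bonds as a side. Hence the measure
$$
\sigma=\sum_{T\subset NQ,\ T\not\subset W}\min\{e(T),1\}\,\bigl({\mathcal L}^2\res T+\Huno\res\partial T\bigr)
$$
has mass at most $CX$. Let $B\subset\frac9{10}NQ$ be a disc disjoint from $W$. By Lemma \ref{beta} and Theorem \ref{msz} there is a rotation $R_B$ with
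\begin{equation}\label{rig}
\|\beta-R_B\|_{L^2(B)}\le C\bigl(\sqrt{\sigma(B)}+\sigma(B)\bigr).
\end{equation}

{\em Step 3: rigidity up to the lips.} Let $m$ be the midpoint of the right lip of a central rhombus, and let $T_m$ be the triangle on the right of this lip. Let $B_l(m)$ be the disc with centre $m+r_l\eta^1$ and radius $r_l/2$, where $r_l=2^{l-3}$ for $0\le l\le L$, and $N/4<r_L\le N/2$.

The function $\psi(y)=y_1-g(y_2)-1/2$ is non-positive on $W$. It equals $r_l$ at the centre of $B_l(m)$, and its Lipschitz constant is at most $\sqrt{7/3}$. Thus
\begin{equation}\label{whitney}
r_l/5\le\psi\le2r_l\quad\hbox{on }B_l(m),
\end{equation}
and \eqref{rig} applies to all these discs. The first disc is contained in $T_m$. Consecutive discs overlap in a fixed fraction of their area. On the last disc the mean of $|\beta-R^+|^2$ is $o(1)$, uniformly in $m$, by \eqref{B1}. Comparing the rotations of consecutive discs, we get
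$$
|\beta(T_m)-R^+|\le C\sum_{l=0}^L\frac{\sqrt{\sigma(B_l(m))}+\sigma(B_l(m))}{r_l}+o(1).
$$
Set $S(m)=\sum_l\sigma(B_l(m))/r_l$. Since $\sum_l1/r_l\le16$, the Cauchy--Schwarz inequality bounds the sum above by $4\sqrt{S(m)}+S(m)$. As $\beta$ is bounded, it follows that $|\beta(T_m)-R^+|^2\le CS(m)+o(1)$.

The points $m$ lie in different strips. So for fixed $l$ a point of the plane belongs to at most $Cr_l$ of the discs $B_l(m)$, and by \eqref{whitney} it belongs to some of them for at most four values of $l$. Therefore $\sum_mS(m)\le C\sigma(\R^2)$, and
\begin{equation}\label{trace}
\sum_m|\beta(T_m)-R^+|^2\le CX .
\end{equation}

{\em Step 4: use of the constraint.} At most $CX$ of the triangles $T_m$ are broken. Consider a central rhombus of type $i$ whose $T_m$ is not broken. Let $[p,p+\tau_i]$ be its right lip, and let $q$ be the third vertex of the triangle of the rhombus containing this lip. Then $U(p+\tau_i)-U(p)=\e\beta(T_m)\tau_i$, and the constraint on that triangle reads
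$$
\det\bigl(U(p)-U(q),\beta(T_m)\tau_i\bigr)>0 .
$$
By \eqref{phases} we deduce $\det(\zeta,\beta(T_m)\tau_i)\ge-o(1)$. Since $\det(\zeta,R^+\tau_i)=\langle\zeta,R^+\nu_i\rangle$, this gives
$$
\langle\zeta,R^+\nu_i\rangle_-\le|\beta(T_m)-R^+|+o(1).
$$
We square and sum over these rhombi. By \eqref{types} and \eqref{trace},
$$
(\lambda_in/3-CX)\,\langle\zeta,R^+\nu_i\rangle_-^2\le CX ,
$$
which yields \eqref{goal} for $R^+$. The same argument on the left lips gives it for $R^-$.
\end{proof}

\subsection{Doubling of the energy}

\begin{theorem}\label{main2}
At $\Huno$-almost every point of $S_u$ where $\langle[u],R^+\nu\rangle<0$ or $\langle[u],R^-\nu\rangle<0$ we have $\theta\ge2\varphi(\nu)$.
\end{theorem}

\begin{proof}
Let $\tau$ be such that $\nu=\tau^\perp$, and set $\alpha^\pm=\langle\zeta,R^\pm\nu\rangle=\det(R^\pm\tau,\zeta)$. Exchanging the sides if necessary, we assume that $\alpha^-<0$. Fix $s>2$, $\gamma\in(0,1)$ and a unit lattice vector $\eta$ with $\langle\eta,\nu\rangle>0$. For $\delta\in(0,1)$ let
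$$
Q=\{t\tau+r\eta:\ |t|<1,\ |r|<\delta\}.
$$
Each lattice line parallel to $\eta$ that crosses $NQ$ corresponds to a value of $t$. We claim that, if $\delta$ is small, then eventually the lines with at most one $s$-long bond in $NQ$ have their values of $t$ in an interval of length $\gamma$.

Suppose that along a subsequence there are two such lines with $\ell=t_2-t_1>\gamma$. By \eqref{B2}, only $o(N)$ broken triangles meet the part of $NQ$ where $\delta/3\le|r|\le2\delta/3$. By \eqref{B1} and Fubini's theorem, in this part we find on each side of $\Pi$ a segment that crosses $NQ$ in the direction $\tau$, meets no broken triangle, and on which the mean of $|U-u^\pm|+|\beta-R^\pm|$ is $o(1)$.

These segments and the two lines bound a parallelogram, which we traverse counterclockwise. On its sides parallel to $\tau$ the function $U$ equals
$$
A^\pm+\rho(t-t_1)R^\pm\tau+o(\rho),\qquad\hbox{with }A^\pm\to u^\pm .
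$$
The image of each of the other two sides consists of one straight segment and of arcs of total length at most $2s\delta\rho$.

Let $b=(A^+-A^-)/|A^+-A^-|$, so that $b\to\zeta$. We compose $U$ with the orientation-preserving affine map
$$
z\mapsto\Bigl(\frac{\det(z-A^-,b)}{\rho},\ \frac{\langle z-A^-,b\rangle}{|A^+-A^-|}\Bigr).
$$
Suitably parameterized, the resulting loop is uniformly within $Cs\delta+o(1)$ of the closed polygon with vertices
$$
(0,0),\quad(\ell\alpha^-,0),\quad(\ell\alpha^+,1),\quad(0,1).
$$
Since $\alpha^-<0$, this polygon has winding number $-1$ on a disc whose radius is bounded below in terms of $\gamma$ and $\alpha^-$. For small $\delta$ this contradicts Lemma \ref{degree}, and the claim is proved.

By the claim, the bonds in $NQ$ parallel to $\eta$ have energy at least
$$
2J_s(2-\gamma)\frac2{\sqrt3}\langle\eta,\nu\rangle N-O(1).
$$
We add these bounds over the lattice directions not parallel to $\Pi$. The corresponding parallelograms lie in $\{|\langle y,\tau\rangle|<1+\delta,\ |\langle y,\nu\rangle|<1\}$, so \eqref{B2} gives
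$$
2(1+\delta)\,\theta\ge2(2-\gamma)\frac{J_s}{J_\infty}\varphi(\nu).
$$
It remains to let $\delta\to0$, then $\gamma\to0$ and $s\to+\infty$.
\end{proof}

\begin{remark}[optimality of the factor 2]
We use one extra layer of atoms, as in Section 5.2 of \cite{BG}. Let $\Omega$ be the unit disc, $\nu=(0,1)$, and let $R$ be the rotation with $R\nu=(1,0)$. Let $u(x)=x$ for $x_2<0$ and $u(x)=Rx+(6,-3)$ for $x_2>0$. Then $\langle[u],R^-\nu\rangle<0$ on $S_u$. Set $u_\e(x)=Rx+(3,3)$ on the row $x_2=0$, and $u_\e=u$ at the other nodes. The jump across the lower layer of triangles has positive scalar product with $\nu$ and $R\nu$. The jump $(3,-6)$ across the upper layer has positive scalar product with $R\nu$. So $u_\e$ satisfies the constraint for small $\e$, and $E'(u)=E''(u)=2\F(u)$.
\end{remark}

\section{Upper estimates for polygonal cracks}
From now on $\Omega$ is a Lipschitz domain.

\begin{definition}[polygonal deformations]
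We say that $u$ is {\em polygonal} if there are finitely many open segments in $\Omega$, the {\em cracks}, with the following properties. Each crack is disjoint from the closures of the others, and reaches $\partial\Omega$, if at all, non-tangentially. On each component of the complement of their closures $u$ is a rigid motion, and the motions on the two sides of a crack are different.

The endpoints of the cracks are the {\em junctions}. A crack is {\em sliding} if $\langle[u],R^+\nu\rangle$ or $\langle[u],R^-\nu\rangle$ vanishes identically on it.
\end{definition}

Along a crack with direction $\tau$ and normal $\nu=\tau^\perp$ both functions $\langle[u],R^\pm\nu\rangle$ are affine, with slope $\det(R^-\tau,R^+\tau)$. Sliding thus means that the two lips are mapped into the same straight line, which forces $R^+=\pm R^-$.

The cracks issuing from a junction $x_0\in\Omega$ divide a neighbourhood of $x_0$ into $k\ge2$ sectors, which we number counterclockwise. On the $j$-th sector
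$$
u(x)=z_j+R_j(x-x_0).
$$
We call the cyclic sequence $(z_1,\dots,z_k)$ the {\em traces} at $x_0$. If $x_0\in\partial\Omega$ we do the same in the complement of a thin exterior cone, extending $u$ to the whole of the first and last sectors. The traces then form a linear sequence.

\begin{definition}[junction condition]\label{fillable}
A cyclic sequence $(z_1,\dots,z_k)$ is {\em fillable} if for every $\delta>0$ there is a positive map on a triangulated disc whose boundary vertices, read counterclockwise, form $k$ consecutive non-empty groups, the $j$-th group being mapped into $B_\delta(z_j)$.
\end{definition}

\begin{remark}\label{triple}
Every pair is fillable. A triple is fillable if and only if $\det(z_2-z_1,z_3-z_1)\ge0$. The vertices of a simple polygon are fillable if and only if they are listed counterclockwise. In each case sufficiency follows by triangulating the polygon, or a nearby triangle, and necessity follows from Lemma \ref{degree}. Self-intersecting polygons may be fillable too: join the vertices of a counterclockwise pentagram to its centre.
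\end{remark}

The aim of this section is Proposition \ref{suff}. Two difficulties must be overcome at a junction. The filling has to be realized on the triangular lattice. Moreover, since $J(0+)=+\infty$, its bonds must keep a length of order at least $\e$.

\subsection{Two-scale fillings of a junction}

\begin{definition}[skeleton]\label{skel}
A {\em skeleton} for a cyclic sequence $Z$ is a finite contractible planar simplicial complex $G_0$, possibly a point or a tree, with a map $\Phi$ from its vertices to $\R^2$, such that:

(a) the affine interpolation of $\Phi$ has positive determinant on every triangle;

(b) the values of $\Phi$ along the counterclockwise boundary walk of $G_0$ form the sequence $Z$, with consecutive repetitions merged;

(c) for every vertex $v$ the vectors $\Phi(a)-\Phi(v)$, where $a$ is a neighbour of $v$, are non-zero and pairwise linearly independent.

A skeleton for a linear sequence is a path that satisfies (c) and whose values are the terms of the sequence, again with consecutive repetitions merged.
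\end{definition}

\begin{lemma}\label{surgery}
Let $(z_1,\dots,z_k)$ be fillable. For each $j$ with $z_j\ne z_{j+1}$ let $O_j$ be a non-empty open set on the right of the oriented line from $z_j$ to $z_{j+1}$. Then there are points $m_j\in O_j$ such that the sequence obtained by inserting $m_j$ between $z_j$ and $z_{j+1}$ has a skeleton.
\end{lemma}
\begin{proof}
If all the $z_j$ coincide we take a point. Otherwise we merge consecutive repetitions, and assume that $z_j\neq z_{j+1}$ for all $j$.

Pick $m_j\in O_j$. Pick $m'_j$ in the interior of the triangle $z_jm_jz_{j+1}$ so that the path $\gamma_j=[z_j,m_j']\cup[m_j',z_{j+1}]$ meets $\{z_1,\dots,z_k\}$ only at its ends. Centre at the distinct values $z$ of the sequence small disjoint closed squares $B_z$, which meet each $\gamma_j$ only in an initial and a final segment. Let $q_j$ and $q_j'$ be interior points of these two segments.

Take a positive map as in Definition \ref{fillable}. Let $[p_j,p_j']$ be the image of the boundary edge between groups $j$ and $j+1$. If $\delta$ is small, the pentagon $p_jq_jm_j'q_j'p_j'$ is simple and counterclockwise. We triangulate it and glue it to the disc along that edge. We obtain a positive map $\Phi$ on a disc $M$, whose boundary curve follows $\gamma_j$ from $q_j$ to $q'_j$ and then stays in the interior of $B_{z_{j+1}}$ until $q_{j+1}$. Thus the part of $\partial M$ mapped into the squares consists of $k$ arcs $I_1,\dots,I_k$.

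After a slight change of their size, the boundaries of the squares contain no image of a vertex. Each $\Phi^{-1}(B_z)$ is then a compact surface with boundary. Let $P$ be one of its components that meets $\partial M$. By Lemma \ref{degree} it has no holes, so it is a disc. Its boundary consists of some of the arcs $I_j$, alternating with arcs that cross $M$. Along the crossing arcs $\Phi$ is an orientation-preserving local homeomorphism, so their images run counterclockwise along $\partial B_z$.

We subdivide $M$ so that the crossing arcs are unions of edges. We replace $P$ by a new vertex, an {\em apex}, with value $z$, and by the triangles joining it to the edges of the crossing arcs. These triangles have positive determinant. Topologically, we have regarded $P$ as a cone over $\partial P$ and collapsed the cones over the arcs $I_j$ from their free sides, so the complex stays planar and contractible. When this is done for all $P$, the image of the boundary walk is exactly $\gamma_1,\dots,\gamma_k$.

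Finally, for each $j$ we add a vertex with value $m_j$, and the triangles joining it to the edges of the part of the walk mapped onto $\gamma_j$. They have positive determinant because $m_j$ is on the right of both segments of $\gamma_j$. Now (a) and (b) hold. No two apexes are adjacent. Two apexes have a common neighbour only if it is one of the vertices just added, and in that case their values differ. Hence a generic small perturbation of the values at the vertices other than the apexes gives (c).
\end{proof}

Fix a skeleton $(G_0,\Phi)$. A {\em marking} of a triangulated disc $G$ is a pair of maps $(\pi,f)$ defined on its vertices. The map $f$ has values in $\R^2$. The map $\pi$ has values in the vertices of $G_0$, sends adjacent vertices to adjacent or equal vertices, and has connected fibres. The marking describes the deformations
$$
\Phi_\e=\Phi\circ\pi+\e f .
$$
The leading term of the image of an edge $va$ is
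$$
d(v,a)=\begin{cases}\Phi(\pi(a))-\Phi(\pi(v))&\hbox{if }\pi(a)\ne\pi(v),\\ f(a)-f(v)&\hbox{if }\pi(a)=\pi(v).\end{cases}
$$
We call the marking {\em stable} if each triangle has a counterclockwise labelling $(v,a,b)$ with $\det(d(v,a),d(v,b))>0$. This is an open condition on $f$. It implies that, for small $\e$, the map $\Phi_\e$ is positive and the image of every edge has length at least $c\e$.

\begin{lemma}\label{split}
If $G$ has a stable marking and $G'$ is obtained from $G$ by a splitting, then $G'$ has a stable marking. On the boundary, $\pi$ can be kept unchanged and $f$ arbitrarily close to its original values.
\end{lemma}
\begin{proof}
Let $v,a,b,v_1,v_2$ be as in the definition of splitting. By (c), after a small perturbation of $f$ any two distinct neighbours $x,x'$ of $v$ satisfy
\begin{equation}\label{generic}
d(v,x)\parallel d(v,x')\quad\Longrightarrow\quad\pi(x)=\pi(x')\ne\pi(v).
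\end{equation}

Suppose first that $d(v,a)$ and $d(v,b)$ are independent. Choose $w\in\R^2$ with $\det(d(v,a),w)>0$ and $\det(w,d(v,b))>0$. Set $\pi(v_1)=\pi(v_2)=\pi(v)$, $f(v_2)=f(v)$ and $f(v_1)=f(v)+tw$. For small $t>0$ this is a stable marking.

Otherwise $\pi(a)=\pi(b)\ne\pi(v)$, and we write $d=d(v,a)=d(v,b)$. A simple path from $a$ to $b$ in their fibre forms, together with $v$, a simple cycle. By symmetry we may assume that this cycle encloses the triangles assigned to $v_1$. Let $a=x_0,x_1,\dots,x_n=b$ be the other vertices of these triangles, in counterclockwise order.

The map $\Phi_\e$ sends the cycle into a cone with vertex $\Phi_\e(v)$, axis $d$ and aperture $O(\e)$. By Lemma \ref{degree} this cone contains every $\Phi_\e(x_i)$. Hence $d(v,x_i)\parallel d$, and \eqref{generic} gives $\pi(x_i)=\pi(a)$ for all $i$. The stability of the triangles $(v,x_i,x_{i+1})$ now says that $\det(d,f(x_i))$ is strictly increasing in $i$. We give $v_2$ the data of $v$, and set
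$$
\pi(v_1)=\pi(a),\qquad f(v_1)=\tfrac12\bigl(f(a)+f(b)\bigr)-\Lambda d .
$$
The fibres remain connected. The two new triangles are stable, because $\det(d,f(v_1))$ lies strictly between $\det(d,f(a))$ and $\det(d,f(b))$. For the remaining triangles at $v_1$ we have
$$
\det\bigl(d(v_1,x_i),d(v_1,x_{i+1})\bigr)=\Lambda\det\bigl(d,f(x_{i+1})-f(x_i)\bigr)+O(1),
$$
which is positive for large $\Lambda$.
\end{proof}

\subsection{Strictly opening cracks}
For $t\in[0,1]$ let $\omega(t)=\max\{J(z):\ |z-1|\le t,\ z\ge\sqrt3/2\}$. This function is bounded and tends to $0$ as $t\to0$.

\begin{proposition}\label{upper}
Let $u$ be polygonal. Assume that the traces at every junction have a skeleton, and that on every crack $S$
\begin{equation}\label{strict}
[u]\ne0,\qquad\inf_S\langle\zeta,R^\pm\nu\rangle>0 .
\end{equation}
Let $t_S=0$ if $\nu\in D$. Otherwise let $t_S\in[0,1]$ be such that
\begin{equation}\label{relax}
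\inf_S\langle\zeta,R^\pm\widehat\nu_i\rangle>0\quad\hbox{for }i=1,2,\qquad\hbox{where }\ \widehat\nu_i=(1-t_S)\nu_i+\frac{t_S\,\nu}{\lambda_1+\lambda_2}.
\end{equation}
Then, with an absolute constant $C$,
$$
E''(u)\le\F(u)+C\sum_S\omega(t_S)\Huno(S).
$$
The recovery sequence satisfies $\limsup_\e\|u_\e\|_\infty\le\|u\|_\infty$.
\end{proposition}

By \eqref{strict}, the value $t_S=1$ always satisfies \eqref{relax}. If the facet conditions hold on $S$, then so does every $t_S\in(0,1]$.

\begin{proof}
It suffices to construct $u_\e$ along a subsequence of any given sequence $\e\to0$. Let $K$ be a large integer, independent of $\e$. The {\em core} of a junction $x_0$ is the lattice hexagon of side $K\e$ centred at a node closest to $x_0$.

\smallskip
{\em Step 1: outside the cores.} Consider a crack $S$ in the coordinates \eqref{frame}, and assign the nodes lying on $S$ to the $-$ side. A row that meets $S$ at a point $x$ contains one bond joining the two sides. For both ends $p$ of this bond we set $\widetilde p=(1-t_S)p+t_Sx$. For all other nodes we set $\widetilde p=p$. We define $u_\e(p)$ by evaluating at $\widetilde p$ the rigid motion of the region to which $p$ belongs.

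Consider a triangle with all vertices on one side. Its horizontal side is not shortened and its height is unchanged, so it keeps its orientation. The lengths of its sides change by at most $t_S\e$, and remain at least $\sqrt3\e/2$.

The other triangles form a chain of rhombi, one between each two consecutive rows. If $\nu\in D$, only the type with $\nu_i=\nu$ occurs. In each of these triangles the lip is mapped to $\e R^\pm\widehat\nu_i^{\,\perp}$, and the other sides to $[u](x)+O(\e)$, where $x$ is a nearby point of $S$. Since $[u]$ is affine and does not vanish on the open segment $S$, we have $|[u](x)|\ge cK\e$ outside the cores. By \eqref{strict} and \eqref{relax}, these triangles keep their orientation if $K$ is large.

In both cases the image triangles have all their altitudes at least $c\e$. So the constraint survives if the nodal values are changed by a small multiple of $\e$.

The crack meets $(\lambda_1+\lambda_2)\Huno(S)/\e+O(1)$ rows. To each row there correspond two bonds crossing $S$, on which $J$ is bounded and tends to $J_\infty$ away from the junctions. There also correspond boundedly many other deformed bonds, on which $J\le\omega(t_S)$. This gives the required estimate outside the cores.

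\smallskip
{\em Step 2: the data on the boundary of a core.} Let $H$ be the core of $x_0\in\Omega$. Let $w_1,\dots,w_m$ be the boundary walk of its skeleton $(G_0,\Phi)$. At a node $p\in\partial H$ in the $j$-th sector,
$$
u_\e(p)=z_j+\e f_\e(p),\qquad f_\e(p)=R_j(\widetilde p-x_0)/\e .
$$
Merging consecutive sectors with equal traces divides the nodes of $\partial H$ into $m$ consecutive {\em runs}, and we set $\pi=w_l$ on the $l$-th run. Identify $H$ with a fixed hexagon of side $K$. Along a subsequence the sectors of the nodes do not depend on $\e$, and $f_\e\to f$. We claim that, if $p'$ follows $p$ counterclockwise, then
\begin{align}
&\det(f(p),f(p'))>0&&\hbox{if $p,p'$ are in the same run},\label{run1}\\
&\det(f(p),d)>0,\quad\det(f(p'),d)>0&&\hbox{otherwise},\label{run2}
\end{align}
where $d=\Phi(\pi(p'))-\Phi(\pi(p))$.

For large $K$, a crack with $\nu\notin D$ leaves $H$ away from the corners, through a side which is one of its rows. Step 1 thus moves the nodes of $\partial H$ along their side, preserving their order within each sector. This gives \eqref{run1} when $p$ and $p'$ are in the same sector.

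Suppose now that they are separated by the crack with direction $\tau$ between sectors $j$ and $j+1$. Then $f(p)=rR_j\tau+O(1)$ and $f(p')=rR_{j+1}\tau+O(1)$, with $r\ge K/2$. If $z_j\ne z_{j+1}$, then \eqref{run2} follows from \eqref{strict}. If $z_j=z_{j+1}$, then $[u](x_0+t\tau)=t(R_{j+1}-R_j)\tau$. In this case \eqref{strict} gives $\det(R_j\tau,R_{j+1}\tau)>0$, and hence \eqref{run1}.

If $x_0\in\partial\Omega$, the skeleton is a path, and its boundary walk goes along the path and back. The nodes of $\partial H$ in the exterior cone are not in $\Omega$, so their data are at our disposal. We divide them into groups of size proportional to $K$, one for each vertex of the return trip. The first and last groups extend the adjacent runs. We choose $f$ at the ends of the runs so that \eqref{run2} holds. Between these ends we let $f$ turn counterclockwise by angles in $(0,\pi)$, so that \eqref{run1} holds.

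\smallskip
{\em Step 3: filling the core.} We build a triangulated disc $G$ by placing $G_0$ inside the cycle $\partial H$ and joining the nodes of the $l$-th run to $w_l$, at the $l$-th position of the walk. A quadrilateral $w_l\,p\,p'\,w_{l+1}$ remains between consecutive runs. We cut it by a diagonal that does not end at a corner of $H$. On $G_0$ we let $\pi$ be the identity and $f=0$. By (a), \eqref{run1} and \eqref{run2}, this is a stable marking of $G$.

We check that Lemma \ref{minor} applies to $G$ and to the lattice triangulation $G'$ of $H$. Each bond of $\partial H$ forms a triangle of $G$ with some $w_l$, and a triangle of $G'$ with a node of the concentric hexagon of side $K-1$. We put that node in $V_{w_l}$. The choice of diagonals makes this consistent at the corners. The boundary of the inner hexagon is thereby divided into $m$ arcs, and all edges of $G$ with an end on $\partial H$ are accounted for.

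After scaling $H$ to unit size, these arcs converge as $K\to+\infty$ to fixed arcs of positive length. In the unit hexagon we fix a polygonal drawing of the graph of $G_0$, together with paths joining each $w_l$ to the middle of the $l$-th arc, without crossings. For large $K$ we approximate the edges and paths of this drawing by simple lattice paths. We put in $V_w$ the paths from $w$ to the arcs, and the nearer half of each edge issuing from $w$. The sets $V_w$ are disjoint and connected, and have the required adjacencies. The remaining interior nodes are added, one at a time, to a set adjacent to them.

By Lemmas \ref{minor} and \ref{split}, $G'$ has a stable marking $(\pi,f')$ with $f'$ as close as we wish to $f$ on $\partial H$. We redefine $u_\e=\Phi\circ\pi+\e f'$ on $H$. For small $\e$ the constraint holds in $H$ by stability, and outside $H$ by Step 1. Boundedly many bonds are involved, and their images have length at least $c\e$. Their energy is therefore $O(\e)$. The bound in $L^\infty$ follows from Lemma \ref{degree}, and $u_\e\to u$.
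\end{proof}

\begin{remark}[optimality of the exponent 2]
Assume that $J(z)\le C(z-1)^2$ near $1$, as for the Lennard-Jones potential. Let $\Omega$ be the unit disc, fix $\nu\notin D$, and let $u(x)=x+q\chi_{\{\langle x,\nu\rangle>0\}}$. Take $|q|=1$, $\langle q,\nu_1\rangle>0$ and $\langle q,\nu_2\rangle=-\alpha$, with $\alpha>0$ small. Then \eqref{relax} holds with $t_S=C(\nu)\alpha$. Theorem \ref{main1} and Proposition \ref{upper} give
$$
c(\nu)\,\alpha^2\le E'(u)-\F(u)\le E''(u)-\F(u)\le C(\nu)\,\alpha^2 .
$$
\end{remark}

\subsection{Removal of the non-degeneracy assumptions}

\begin{proposition}\label{suff}
Let $u$ be polygonal with no sliding crack. Assume that \eqref{facet} holds on all cracks and that the traces at every junction in $\Omega$ are fillable. Then $E''(u)\le\F(u)$.
\end{proposition}
\begin{proof}
On each crack the affine functions $\langle[u],R^\pm\nu\rangle$ are non-negative by \eqref{decomp} and \eqref{facet}. They are not identically zero, so they are positive on the open segment. If $[u]$ vanishes at an endpoint, then $\zeta$ is constant on the crack and \eqref{strict} holds. Near each endpoint $x_0$ where $[u]\ne0$ we detach a thin splinter of length $r$ and place it inside the opening, as follows.

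Let $\tau$ be the direction in which the crack leaves $x_0$. Let $\nu=\tau^\perp$ and $x_1=x_0+r\tau$, with $r$ small. Set
$$
A=u^-(x_0),\quad A'=u^-(x_1),\quad B'=u^+(x_1),\quad B=u^+(x_0).
$$
The four numbers $r\langle[u](x_i),R^\pm\nu\rangle$, $i=0,1$, are twice the signed areas of the triangles formed by three consecutive vertices of $AA'B'B$. They are non-negative, and positive for $i=1$. So this quadrilateral is convex and counterclockwise, with non-empty interior. It may have a flat angle at $A$ or $B$.

If $2r<|B-A|$, some chord from the open side $AB$ to the open side $A'B'$ is longer than $r$. In the interior of this chord we take a segment $[m,m']$ of length $r$, with $m$ nearer to $AB$. Then:

(i) the quadrilaterals $AA'm'm$ and $mm'B'B$ are strictly convex and counterclockwise;

(ii) the triangle $A'B'm'$ is counterclockwise;

(iii) $m$ is on the right of the oriented line from $A$ to $B$.

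\noindent These properties persist under small translations of $[m,m']$. We use this freedom at each junction to ensure that the traces, with the points $m$ inserted, have a skeleton. At junctions in $\Omega$ this is possible by (iii) and Lemma \ref{surgery}. At junctions on $\partial\Omega$ a generic choice suffices.

Let $T$ be an isosceles triangle with base $[x_0,x_1]$ and very small height, on the $+$ side of the crack. On $T$ we replace $u$ by the rigid motion that sends $x_0,x_1$ to $m,m'$. Doing so at all the endpoints under consideration gives a polygonal deformation $u_r$.

By (i), condition \eqref{strict} holds on the base of $T$, and by continuity it holds on the other two sides if the height is small. It also holds on what is left of the original cracks. At $x_1$ a single triangle is a skeleton, by (ii). At the third vertex of $T$ a single edge is a skeleton.

We apply Proposition \ref{upper} to $u_r$. Where $\nu\notin D$, we take $t_S=1$ on the sides of the splinters and $t_S$ arbitrarily small on the other cracks. This gives $E''(u_r)\le\F(u)+Cr$, with $C$ independent of $r$. As $r\to0$ we have $u_r\to u$, and the recovery sequences are uniformly bounded. A diagonal argument concludes the proof.
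\end{proof}

\section{Necessary and sufficient conditions for minimal energy}

\begin{proposition}[necessity of the junction condition]\label{nece}
Let $u$ be polygonal and $E'(u)=\F(u)$. Then the traces at every junction $x_0\in\Omega$ are fillable.
\end{proposition}
\begin{proof}
Take sequences converging to $u$ whose limit energies approach $\F(u)$. By \eqref{dir} and a diagonal argument we find, along a sequence $\e\to0$, functions $u_\e$ of finite energy that converge to $u$ in $L^1$ and satisfy
\begin{equation}\label{equi}
\mu_\e^i\ \overset{*}{\rightharpoonup}\ \frac{2J_\infty}{\sqrt3}|\langle\nu,\eta^i\rangle|\,\Huno\res S_u,\qquad i=1,2,3 .
\end{equation}
Let $k$ be the number of cracks at $x_0$, and fix $s$ with $(k+1)J_s>kJ_\infty$.

Take a parallelogram centred at $x_0$, with small diameter $r$, sides parallel to $\eta^1$ and $\eta^2$, and no corner on a crack. Move its sides outwards by a distance $t<r$, so small that the corners meet no crack. The sides sweep four trapezoids. Their union contains $2t/(\sqrt3\e)+O(1)$ disjoint boundaries of nested lattice parallelograms, obtained from one another by moving each side to the next lattice line. We call them loops.

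Each of the $k$ cracks crosses one trapezoid from base to base. If $\eta^i$ is the direction of the bases, the integral of $|\langle\nu,\eta^i\rangle|$ over this crossing is $t$. By \eqref{equi}, the sum of $J$ along a loop is therefore on average at most $kJ_\infty+o(1)$. By the choice of $s$, a fixed positive fraction of the loops have at most $k$ bonds that are $s$-long. Among these we can choose one on which $u_\e-u$ tends to $0$ in measure.

For small $r$, the jump of $u$ at each of the $k$ crossings is bounded away from zero uniformly in $\e$. Outside the $s$-long bonds, $u_\e$ is $s$-Lipschitz along the loop. So there is an $s$-long bond within $o(1)$ of each crossing, and there are no others. These bonds divide the nodes of the loop into $k$ groups, and $|u_\e-z_j|\le Csr+o(1)$ on the $j$-th group. The map $u_\e$ is positive on the enclosed lattice parallelogram. Since $r$ is arbitrarily small and $s$ does not depend on $r$, the traces are fillable.
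\end{proof}

\begin{theorem}\label{main3}
Let $u$ be polygonal with no sliding crack. The following are equivalent.

{\rm(i)} $E'(u)=\F(u)$.

{\rm(ii)} The $\Gamma$-limit of $E_\e$ exists at $u$ and equals $\F(u)$.

{\rm(iii)} The facet conditions \eqref{facet} hold on every crack, and the traces at every junction in $\Omega$ are fillable.

\noindent The implication from {\rm(i)} to {\rm(iii)} also holds when there are sliding cracks.
\end{theorem}
\begin{proof}
Theorem \ref{main1} and Proposition \ref{nece} show that (i) implies (iii). Proposition \ref{suff} and Theorem \ref{bg} show that (iii) implies (ii), which contains (i).
\end{proof}

By Remark \ref{triple}, when at most three cracks meet at each junction, the second condition in (iii) says only that $\det(z_2-z_1,z_3-z_1)\ge0$ at the triple points.

\section{Failure of a local representation}\label{secnonloc}
In this section $\Omega$ is the unit disc.

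\begin{proposition}
There is no function $g$ such that $E'(u)=\int_{S_u}g([u],R^+,R^-,\nu)\,d\Huno$ for all polygonal $u$. The same holds for $E''$ and for the $\Gamma$-limit of any subsequence.
\end{proposition}
\begin{proof}
Let $u(x)=x+q_j$ on the three sectors with polar angle in $(-\pi,-\pi/3)$, $(-\pi/3,\pi/3)$ and $(\pi/3,\pi)$, where
$$
q_1=(0,0),\qquad q_2=(-1,2),\qquad q_3=(0,4).
$$
The jumps are $(-1,2)$, $(1,2)$ and $(0,-4)$. The corresponding normals are $(\sqrt3/2,1/2)$, $(-\sqrt3/2,1/2)$ and $(0,-1)$. They belong to $D$, and each has positive scalar product with its jump. Theorem \ref{main3}, applied to a single crack along a diameter, forces $g=\varphi(\nu)$ for each of these three sets of data. The representation would then give the value $\F(u)$ at $u$. However, $\det(q_2-q_1,q_3-q_1)=-4$, so $E'(u)>\F(u)$ by Theorem \ref{main3}.
\end{proof}

\begin{proposition}
There is a piecewise rigid $u$ with $\F(u)<+\infty$ and $E'(u)=+\infty$.
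\end{proposition}
\begin{proof}
Let $A\subset\Omega$ be a dense union of open discs with summable radii and $|A|<|\Omega|$. Let $u(x)=x+q\chi_A(x)$ with $q\neq0$. Suppose that $u_\e\to u$ with bounded energy, and that $\mu_\e$ converges weakly$^*$ to $\mu$.

Almost every $x_0\in\Omega\setminus A$ is a density point of $\Omega\setminus A$ and satisfies $\mu(B_{4\rho}(x_0))=o(\rho)$. Fix such a point and a small $\rho$. The annulus $B_{3\rho}(x_0)\setminus B_\rho(x_0)$ contains at least $\rho/\e$ disjoint boundaries of lattice hexagons surrounding $x_0$. For small $\e$ one of them has no $2$-long bond. By Lemma \ref{degree}, the oscillation of $u_\e$ on $B_\rho(x_0)$ is then at most $C\rho$, and so is the essential oscillation of $u$. Since $A$ is open and dense, the latter is at least $|q|-2\rho$. This is a contradiction for small $\rho$.
\end{proof}

\section{Conclusions}
For every piecewise rigid deformation, the positive-determinant constraint gives three regimes along a crack:

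$\bullet$ the Griffith density can be attained only where the crack opens with respect to both facets, as conjectured in \cite{BG};

$\bullet$ a violation of the facet conditions costs at least its square, and for the Lennard-Jones potential surface relaxation achieves this order;

$\bullet$ a violation of the macroscopic opening condition costs at least a second crack.

For polygonal cracks without sliding, the only further obstruction to attaining the Griffith energy is the fillability of the junctions. This obstruction already rules out a description of the limit by a surface density.

We have not proved that the facet and junction conditions are sufficient when some cracks are sliding, and we have no characterization for non-polygonal partitions. We also do not compute the $\Gamma$-limit at a general deformation where it exceeds $\F$.

\end{document}
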